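\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{geometry}
\newcommand{\rd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[A short proof of boundedness in a Keller--Segel system]{A Short Proof that Degradation Prevents Infinite-time Blowup in a Keller--Segel System with Density-suppressed Motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann problem for the system $\partial_tu=\Delta(ue^{-v})-uf(u)$, $\tau\partial_tv=\Delta v-v+u$. Xiao and Jiang showed that its classical solutions are uniformly bounded in dimensions two and three if $f$ tends to infinity at most logarithmically. We give a short proof of this theorem, based on the comparison principle and classical estimates for the heat kernel. The same argument covers all dimensions and all $\tau\geq0$, and it only requires $\liminf_{s\to\infty}f(s)>0$.
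\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^N$ be a smooth bounded domain with outer unit normal $\mathbf{n}$, and let $\tau\geq0$. This note is concerned with the problem
\begin{subequations}\label{ks}
\begin{align}
&\partial_tu=\Delta\big(u\gamma(v)\big)-uf(u), &(t,x)&\in(0,\infty)\times\Omega,\label{ks1}\\
&\tau\partial_tv=\Delta v-v+u, &(t,x)&\in(0,\infty)\times\Omega,\label{ks2}\\
&\nabla\big(u\gamma(v)\big)\cdot\mathbf{n}=\nabla v\cdot\mathbf{n}=0, &(t,x)&\in(0,\infty)\times\partial\Omega,\label{ks3}\\
&(u,\tau v)(0)=(u^{in},\tau v^{in}), &x&\in\Omega.\label{ks4}
\end{align}
\end{subequations}
Cells of density $u$ secrete a signal of concentration $v$, which lowers their motility $\gamma(v)$, and they grow or die at the net rate $-f(u)$. The system goes back to Keller and Segel \cite{KS}. With a logistic source, it was used in \cite{Fu} to describe stripes in bacterial colonies.

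\medskip
When $f\equiv0$, classical solutions are global for a large class of decreasing motilities \cite{FuJi20,FuJi21,JiLa,FuSe,JLZ}. For $\gamma(s)=e^{-s}$ and $N\geq2$, however, they can be unbounded \cite{FuJi20,FuJi21,JW,FuSe}. Logistic-type sources restore boundedness under various restrictions on the dimension and on the strength of the damping; see, e.g., \cite{JKW,LyWa}. Xiao and Jiang \cite{XJ} found that much weaker damping is enough. They proved boundedness for $\gamma(s)=e^{-s}$, $N=2,3$ and $\tau\geq0$, provided that
\begin{equation}\label{fXJ}
\lim_{s\to\infty}f(s)=\infty\qquad\text{and}\qquad\limsup_{s\to\infty}\frac{f(s)}{\log s}<\infty.
\end{equation}
Lu and Jiang \cite{LuJi} then treated more general motilities when $\tau=0$ and $N\leq3$. Sun and Jiang \cite{SuJi} recently allowed every $N$ and every $f$ tending to infinity, but for a different system, in which the signal is produced indirectly through an additional ordinary differential equation.

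In \cite{XJ}, the bound for $v$ comes from two non-local auxiliary functions and an entropy inequality. The bound for $u$ then requires energy estimates if $N=2$, De Giorgi classes and non-autonomous evolution operators if $N=3$, and a Moser iteration in both cases. Our aim is to give a proof that needs none of these.

\medskip
We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$. As in \cite{XJ}, the initial data satisfy
\begin{equation}\label{ini}
(u^{in},\tau v^{in})\in C(\bar\Omega)\times W^{1,\infty}(\Omega),\qquad u^{in}\geq0,\quad u^{in}\not\equiv0,\quad\tau v^{in}\geq0.
\end{equation}
In place of \eqref{fXJ}, we only assume that
\begin{equation}\label{f}
f\in C^1([0,\infty)),\qquad\liminf_{s\to\infty}f(s)>0.
\end{equation}

\begin{theorem}\label{Th1}
Let $N\geq1$, $\tau\geq0$ and $\gamma(s)=e^{-s}$, and assume \eqref{ini} and \eqref{f}. Then \eqref{ks} has a unique global non-negative classical solution
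\[
(u,v)\in\Big(C\big([0,\infty)\times\bar\Omega\big)\cap C^{1,2}\big((0,\infty)\times\bar\Omega\big)\Big)^2,
\]
and
\[
\sup_{t\geq0}\big\{\|u(t)\|_\infty+\|v(t)\|_\infty\big\}<\infty.
\]
\end{theorem}

\begin{remark}
Since \eqref{fXJ} implies \eqref{f} for $f\in C^1([0,\infty))$, this contains \cite[Theorem~1.1]{XJ}. The example $f\equiv0$ shows that the strict inequality in \eqref{f} cannot be replaced by a weak one when $N\geq2$.
\end{remark}

Let us describe the proof and the origin of its ingredients. The approach of \cite{XJ} applies $(I-\Delta)^{-1}$ to \eqref{ks1}, and this creates the term $(I-\Delta)^{-1}[uf(u)]$, which has to be bounded from above. We integrate \eqref{ks1} in time instead. A weighted time integral $z$ of $ue^{-v}$ satisfies $u\leq\Delta z+K$, and the degradation enters only with its favorable sign. The comparison principle then bounds first $z$ and next $v+z+\tau e^{-v}$. Time integrals of this kind are a known tool for reaction-diffusion and cross-diffusion systems \cite{CGV,FMT,BDD}. The correction $\tau e^{-v}$ is due to Fujie and Jiang \cite{FuJi21} and is also used in \cite{XJ}.

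Once $v$ is bounded, a monotonicity formula and Widman's hole-filling device \cite{Wid} give $\|e^{\sigma\Delta}u(t)\|_\infty\leq C(1+\sigma^{\alpha-1})$ for some $\alpha>0$. The idea behind the formula is to compare a rough scalar diffusion with two constant ones. It is closest to the work of Bouton, Desvillettes and Dietert \cite{BDD}, who obtain H\"older estimates by comparison with the heat equation; see also the squeezing argument in \cite{Ji}. Our version applies directly to $u$ and needs only a differential inequality. It makes $v$ H\"older continuous in space, and the classical device of freezing the coefficient at a point then bounds $u$. Passing through the H\"older continuity of $v$ is also the route of \cite{JiLa,FuSe,JLZ,XJ}.

\medskip
Section~2 states the standard facts that we quote. Section~3 contains the bound for $v$, and Section~4 the bound for $u$.

\section{Preliminaries}

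By \eqref{f}, we can fix $\lambda,b>0$ such that
\begin{equation}\label{fa}
sf(s)\geq\lambda s-b\qquad\text{for all }s\geq0.
\end{equation}
Our estimates use no other property of $f$. We start from the usual local theory, for which we refer to \cite{Am,AY,JKW,FuJi21,JLZ}. It is quoted from the literature in \cite{XJ} as well.

\begin{proposition}\label{local}
Under the assumptions of Theorem~\ref{Th1}, problem \eqref{ks} has a unique non-negative classical solution
\[
(u,v)\in\Big(C\big([0,T_{\max})\times\bar\Omega\big)\cap C^{1,2}\big((0,T_{\max})\times\bar\Omega\big)\Big)^2
\]
on a maximal time interval. If $T_{\max}<\infty$, then $u$ is unbounded on $[0,T_{\max})\times\bar\Omega$.
\end{proposition}

It therefore suffices to bound $u$ and $v$ on $[0,T_{\max})\times\bar\Omega$. Both are bounded on $[0,t_0]\times\bar\Omega$ for any $t_0\in(0,T_{\max})$, so we may take such a $t_0$ as the new origin of time. Thus, from now on,
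\[
u,v\in C^{1,2}\big([0,T_{\max})\times\bar\Omega\big),
\]
and \eqref{ks1}--\eqref{ks3} also hold at $t=0$. The letter $C$ denotes constants that may depend on $\Omega$, $\tau$, $\lambda$, $b$, $u(0)$ and $v(0)$, but not on time.

\medskip
Next, let $P_\sigma=e^{\sigma\Delta}$ be the Neumann heat semigroup on $C(\bar\Omega)$, with kernel $p(\sigma,x,y)$. It preserves order, and $P_\sigma1=1$. If $g\in C^2(\bar\Omega)$ and $\nabla g\cdot\mathbf{n}=0$ on $\partial\Omega$, then
\begin{equation}\label{comm}
P_\sigma[\Delta g]=\partial_\sigma P_\sigma[g].
\end{equation}
We use the following classical estimates.

\begin{lemma}\label{heat}
Let $V(\sigma)=\min\{\sigma,1\}^{N/2}$. There is $C_0\geq1$, depending only on $\Omega$, such that for all $\sigma>0$, $x,y\in\bar\Omega$ and $g\in C(\bar\Omega)$,
\begin{gather}
\frac{1}{C_0V(\sigma)}\,e^{-C_0|x-y|^2/\sigma}\leq p(\sigma,x,y)\leq\frac{C_0}{V(\sigma)}\,e^{-|x-y|^2/(C_0\sigma)},\label{G1}\\
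|\partial_\sigma p(\sigma,x,y)|\leq\frac{C_0}{\sigma V(\sigma)}\,e^{-|x-y|^2/(C_0\sigma)},\label{G2}\\
\big|P_\sigma[g](x)-P_\sigma[g](y)\big|\leq C_0\,\sigma^{-1/2}|x-y|\,\|g\|_\infty.\label{G3}
\end{gather}
\end{lemma}

For \eqref{G1} and \eqref{G2}, see \cite[Theorem~3.10]{GS} and \cite{Da}; the lower bound is also in \cite{CK}. Inequality \eqref{G3} is the gradient estimate of \cite[Lemma~1.3]{Wi}. Here we use that the inner and Euclidean distances are comparable in a smooth bounded domain.

Comparing the two sides of \eqref{G1} gives a Harnack inequality. If $\kappa\geq C_0^2$ and $H=C_0^2(2\kappa)^{N/2}$, then
\begin{equation}\label{harn}
P_\sigma[g]\leq HP_{\sigma'}[g]\qquad\text{whenever }g\geq0\text{ and }\kappa\sigma\leq\sigma'\leq2\kappa\sigma.
\end{equation}
Indeed, in this range $C_0/\sigma'\leq1/(C_0\sigma)$ and $V(\sigma')\leq(2\kappa)^{N/2}V(\sigma)$.

\section{Uniform-in-time boundedness of $v$}

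In this section we apply the comparison principle twice. Our only auxiliary function is
\begin{equation*}
z(t,x)=\int_0^te^{\lambda(s-t)}\big(ue^{-v}\big)(s,x)\,\rd s.
\end{equation*}
It belongs to $C^{1,2}([0,T_{\max})\times\bar\Omega)$ and satisfies
\begin{equation}\label{zeq}
\partial_tz+\lambda z=ue^{-v},\qquad\nabla z\cdot\mathbf{n}=0\ \text{ on }\partial\Omega,\qquad z(0)=0.
\end{equation}

\begin{lemma}\label{lemz}
Let $K=\max\{\|u(0)\|_\infty,b/\lambda\}$. On $[0,T_{\max})\times\bar\Omega$,
\begin{equation}\label{key}
u\leq\Delta z+K\qquad\text{and}\qquad0\leq z\leq K/\lambda.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ks1} and \eqref{fa}, we have $\partial_tu+\lambda u\leq\Delta(ue^{-v})+b$. Integrating in time at fixed $x$ gives
\[
u(t)\leq\Delta z(t)+e^{-\lambda t}u(0)+(1-e^{-\lambda t})\,b/\lambda\leq\Delta z(t)+K.
\]
Hence $\partial_tz+\lambda z=ue^{-v}\leq u\leq\Delta z+K$, and the comparison principle yields $z\leq K/\lambda$. Clearly $z\geq0$.
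\end{proof}

\begin{lemma}\label{lemv}
On $[0,T_{\max})\times\bar\Omega$,
\[
v\leq v^*:=\tau+\max\{\|v(0)\|_\infty,\,K+K/\lambda\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal{L}=\tau\partial_t-\Delta+1$, so that $\mathcal{L}[v]=u$. By \eqref{zeq} and \eqref{key},
\[
\mathcal{L}[z]=\tau ue^{-v}-\tau\lambda z-\Delta z+z\leq\tau ue^{-v}-u+K+K/\lambda.
\]
Since $(1+v)e^{-v}\leq1$, we also have
\[
\mathcal{L}[e^{-v}]=-ue^{-v}-e^{-v}|\nabla v|^2+(1+v)e^{-v}\leq1-ue^{-v}.
\]
All terms containing $u$ cancel in the sum:
\[
\mathcal{L}[v+z+\tau e^{-v}]\leq K+K/\lambda+\tau\leq v^*.
\]
The function $v+z+\tau e^{-v}$ has zero normal derivative and is at most $v^*$ at $t=0$. By the comparison principle (the elliptic one if $\tau=0$), it never exceeds $v^*$. As $z\geq0$, neither does $v$.
\end{proof}

\section{Uniform-in-time boundedness of $u$}

Put $a=e^{-v}$ and $\delta=e^{-v^*}$. By Lemma~\ref{lemv}, \eqref{ks1}, \eqref{ks3} and \eqref{fa},
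\begin{equation}\label{sub}
\partial_tu\leq\Delta(au)+b,\qquad\nabla(au)\cdot\mathbf{n}=0\ \text{ on }\partial\Omega,\qquad\delta\leq a\leq1.
\end{equation}

\subsection{H\"older continuity of $v$}
We first limit how fast $u$ can concentrate.

\begin{lemma}\label{lemdecay}
There are $\alpha\in(0,1)$ and $C>0$ such that
\begin{equation}\label{decay}
\|P_\sigma[u(t)]\|_\infty\leq C(1+\sigma^{\alpha-1})\qquad\text{for all }\sigma>0,\ t\in[0,T_{\max}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=\max\{C_0^2,2/\delta\}$, let $H$ be as in \eqref{harn}, and define
\[
D(s)=\sup_{0\leq t<T_{\max}}\Big\|\int_0^sP_\sigma[u(t)]\,\rd\sigma\Big\|_\infty,\qquad s>0.
\]
By \eqref{key} and \eqref{comm}, the integral is at most $P_s[z(t)]-z(t)+Ks$. Thus
\begin{equation}\label{D0}
D(s)\leq K/\lambda+Ks.
\end{equation}

Fix $s\in(0,1]$ and $t\in[0,T_{\max})$. Set $r_0=\min\{s,t\}$ and
\[
\Phi(r)=\int_{\delta r}^{s+r}P_\sigma[u(t-r)]\,\rd\sigma,\qquad0\leq r\leq r_0.
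\]
The interval of integration has length at most $2s$. With $u$ and $a$ evaluated at time $t-r$, \eqref{sub} and \eqref{comm} give, pointwise in $\bar\Omega$,
\begin{align*}
\Phi'(r)&=P_{s+r}[u]-\delta P_{\delta r}[u]-\int_{\delta r}^{s+r}P_\sigma[\partial_tu]\,\rd\sigma\\
&\geq P_{s+r}[(1-a)u]+P_{\delta r}[(a-\delta)u]-2bs\;\geq\;-2bs.
\end{align*}
Since $r_0\leq1$, it follows that
\begin{equation}\label{mono}
\int_0^sP_\sigma[u(t)]\,\rd\sigma=\Phi(0)\leq\Phi(r_0)+2bs.
\end{equation}
If $t\leq s$, then $\Phi(r_0)\leq2s\|u(0)\|_\infty\leq2Ks$. If $t>s$, then $r_0=s$. In this case we use \eqref{harn}, substitute $\sigma$ for $\kappa\sigma$, and recall that $\kappa\delta\geq2$ and $\kappa\geq1$:
\[
\Phi(s)\leq H\int_{\delta s}^{2s}P_{\kappa\sigma}[u(t-s)]\,\rd\sigma\leq H\int_{2s}^{2\kappa s}P_\sigma[u(t-s)]\,\rd\sigma\leq H\big(D(2\kappa s)-\Phi(s)\big).
\]
So $\Phi(s)\leq\theta D(2\kappa s)$ with $\theta=H/(H+1)<1$. In both cases, \eqref{mono} leads to
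\begin{equation}\label{D1}
D(s)\leq\theta D(2\kappa s)+2(K+b)s,\qquad0<s\leq1.
\end{equation}

Choose $\alpha\in(0,1)$ with $q:=\theta(2\kappa)^\alpha<1$. Then choose $A\geq D(2\kappa)$ with $qA+2(K+b)\leq A$. The inequality $D(s)\leq As^\alpha$ holds on $[1,2\kappa]$. By \eqref{D1} and induction on $n$, it holds on every interval $[(2\kappa)^{-n},2\kappa]$. Together with \eqref{D0}, this shows that $D(s)\leq C(s^\alpha+s)$ for all $s>0$. Finally, integrating \eqref{harn} over $\sigma'\in[\kappa\sigma,2\kappa\sigma]$ gives $\kappa\sigma P_\sigma[u(t)]\leq HD(2\kappa\sigma)$, and \eqref{decay} follows.
\end{proof}

\begin{lemma}\label{lemhold}
There is $C>0$ such that
\[
|v(t,x)-v(t,y)|\leq C|x-y|^\alpha\qquad\text{for all }t\in[0,T_{\max}),\ x,y\in\bar\Omega.
\]
\end{lemma}

\begin{proof}
Set $g(t)=u(t)$ for $t\geq0$ and $g(t)=v(0)-\Delta v(0)$ for $t<0$. Then
\begin{equation}\label{duh}
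v(t)=\int_0^\infty e^{-\sigma}P_\sigma[g(t-\tau\sigma)]\,\rd\sigma.
\end{equation}
For $\tau=0$, this is the resolvent formula $(I-\Delta)^{-1}=\int_0^\infty e^{-\sigma}P_\sigma\,\rd\sigma$. For $\tau>0$, it is Duhamel's formula for \eqref{ks2}, in which the range $\sigma>t/\tau$ contributes $e^{-t/\tau}P_{t/\tau}[v(0)]$.

Since $v(0)-\Delta v(0)$ is bounded, \eqref{decay} holds for $g$ at all times. Writing $P_\sigma=P_{\sigma/2}P_{\sigma/2}$ and using \eqref{G3}, we obtain
\begin{align*}
\big|P_\sigma[g](x)-P_\sigma[g](y)\big|&\leq C\min\{1,\sigma^{-1/2}|x-y|\}\,\|P_{\sigma/2}[g]\|_\infty\\
&\leq C\big(\sigma^{-\alpha/2}+\sigma^{\alpha/2-1}\big)|x-y|^\alpha.
\end{align*}
The right-hand side is integrable against $e^{-\sigma}\rd\sigma$, so the claim follows from \eqref{duh}.
\end{proof}

\subsection{$L^\infty$-estimate for $u$}
It remains to freeze the coefficient $a$ at a maximum point of $u$.

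\begin{proof}[Proof of Theorem~\ref{Th1}]
Let $T<T_{\max}$, and let $M=u(t,x)$ be the maximum of $u$ on $[0,T]\times\bar\Omega$. For $s\in(0,1]$, to be chosen below, set $r_0=\min\{s,t\}$ and
\[
\rho(r)=\int_{t-r}^ta(\xi,x)\,\rd\xi,\qquad\Psi(r)=P_{\rho(r)}[u(t-r)](x),\qquad0\leq r\leq r_0.
\]
Then $\Psi$ is continuous, $\Psi(0)=M$, and $\delta r\leq\rho(r)\leq r$. For $0<r<r_0$, \eqref{sub} and \eqref{comm} give
\begin{align*}
\Psi'(r)&=a(t-r,x)\int_\Omega\partial_\sigma p(\rho(r),x,y)\,u(t-r,y)\,\rd y-P_{\rho(r)}[(\partial_tu)(t-r)](x)\\
&\geq\int_\Omega\partial_\sigma p(\rho(r),x,y)\,\big(a(t-r,x)-a(t-r,y)\big)\,u(t-r,y)\,\rd y-b.
\end{align*}
As $v\geq0$, the function $a=e^{-v}$ inherits the H\"older bound of Lemma~\ref{lemhold}. Hence, by \eqref{G2},
\[
-\Psi'(r)\leq CM\rho(r)^{-1-N/2}\int_{\mathbb{R}^N}|y|^\alpha e^{-|y|^2/(C_0\rho(r))}\,\rd y+b\leq CMr^{\alpha/2-1}+b.
\]
Integrating over $(0,r_0)$, we find
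\[
M\leq\Psi(r_0)+C_1s^{\alpha/2}M+b,
\]
where $C_1$ is independent of $s$ and $T$. Fix $s\in(0,1]$ with $C_1s^{\alpha/2}\leq1/2$, so that $M\leq2\Psi(r_0)+2b$. If $t\leq s$, then $\Psi(r_0)\leq\|u(0)\|_\infty$. If $t>s$, then $\Psi(r_0)\leq C(1+(\delta s)^{\alpha-1})$ by \eqref{decay}.

Thus $M$ is bounded independently of $T$. Proposition~\ref{local} gives $T_{\max}=\infty$, and together with Lemma~\ref{lemv} this proves the theorem.
\end{proof}

\begin{remark}
The argument also applies to every positive non-increasing $\gamma\in C^3([0,\infty))$ that tends to zero at infinity. After rescaling time, we may assume $\gamma(0)=1$. Define $z$ with $u\gamma(v)$ in place of $ue^{-v}$; then Lemma~\ref{lemz} is unchanged. For $\Gamma(s)=\int_0^s\gamma$, we have
\[
\mathcal{L}[\Gamma(v)]=u\gamma(v)-\gamma'(v)|\nabla v|^2+\Gamma(v)-v\gamma(v)\geq u\gamma(v),
\]
so $\mathcal{L}[v+z-\tau\Gamma(v)]\leq K+K/\lambda$. This bounds $v-\tau\Gamma(v)$ from above, and hence $v$, because $\Gamma(s)/s\to0$ as $s\to\infty$. Section~4 then applies with $a=\gamma(v)$ and $\delta=\gamma(\sup v)$.
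\end{remark}

\end{document}
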